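\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\mS}{\operatorname{SS}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ihom}{\underline{\mathrm{Hom}}}
\newcommand{\ve}{\varepsilon}

\title{Microlocal non-displaceability from the Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tamarkin's microlocal condition for
non-displaceability in a cotangent bundle. A Hamiltonian isotopy is
approximated by flows of functions which are affine in the momenta. These
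flows act on sheaves by diffeomorphisms, and the theorem follows from one
application of the microlocal Morse lemma. We also deduce Tamarkin's
application, the non-displaceability of the Clifford torus and $\RP^N$ in
$\CP^N$, directly from the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}
Two compact subsets $L_1,L_2$ of a symplectic manifold are called
\emph{mutually non-displaceable} if $\Phi(L_1)$ meets $L_2$ for the time-one
map $\Phi$ of every Hamiltonian isotopy. Tamarkin \cite{T} found a way to
detect this property in $T^*X$ by sheaves. To a compact set $L\subset T^*X$
he attaches a category $\cD_L(X)$ of complexes of sheaves on $X\times\R$.
Each of its objects $F$ has natural maps $\tau_c:F\to T_cF$, $c\geq 0$, to
its shifts along $\R$. His main result \cite[Theorem 3.1]{T} is the following
(Theorem \ref{main} below).

\smallskip
{\em If $F_1\in\cD_{L_1}(X)$, $F_2\in\cD_{L_2}(X)$, and none of the maps
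$R\hom(F_1,F_2)\to R\hom(F_1,T_cF_2)$, $c>0$, is zero, then $L_1$ and $L_2$
are mutually non-displaceable.}
\smallskip

The proofs known to us have three parts. The first is a separation theorem:
$R\hom(F_1,F_2)=0$ when $L_1\cap L_2=\emptyset$. It rests on a microsupport
estimate for non-proper direct images. The second is the construction of a
functor $\cD_L(X)\to\cD_{\Phi(L)}(X)$. Tamarkin obtains it by fragmenting
$\Phi$ and gluing local kernels; Guillermou and Schapira \cite{GS} obtain it
from the quantization theorem of \cite{GKS}. The third shows that this functor
is the identity up to torsion. Asano and Ike \cite{AI} made the third part
quantitative.

The proof given here uses none of these results. The flow of a Hamiltonian
which is affine in the momenta comes from a flow on $X\times\R$, so it needs no
quantization. If $X$ is embedded in a Euclidean space, then $T^*X$ is embedded
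in a Euclidean space as well, and all the coordinate functions are affine
Hamiltonians. An arbitrary Hamiltonian is therefore a function of affine ones,
and Euler's method approximates its flow by a composition of affine flows.
With such a composition we associate an object $F_1^g$, given by one explicit
direct image, and two maps
$$
F_1\to F_1^g\to T_cF_1
$$
with composition $\tau_c$. If $\Phi(L_1)\cap L_2=\emptyset$, the microlocal
Morse lemma gives $R\hom(F_1^g,T_cF_2)=0$, and the theorem follows. We never
need to estimate the microsupport of $F_1^g$. The only microlocal input
consists of five general facts from \cite{KS}. The manifold $X$ may be
non-compact and the complexes unbounded. The separation theorem and the energy
estimate of \cite{AI} come out as by-products.

{\bf Remark.} Several ingredients are borrowed. Replacing an isotopy by a
discrete action is Chaperon's method of broken geodesics \cite{Ch},
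\cite{LS}, and Euclidean embeddings of the base have been used in that method
before, see \cite{Br}. Constant sheaves on epigraphs of generating functions,
the maps between them, and the Fourier inversion in Lemma \ref{const} come
from \cite[Sec.~3]{T}. The microlocal Morse lemma is applied to
non-displaceability in \cite{GKS}, and to the separation theorem in
\cite[Sec.~3.2]{Ike}. What we have not found in the literature is the use of
affine flows as the elementary steps, and the resulting reduction of the whole
theorem to one Morse argument.

Most of \cite{T} is devoted to an application: the Clifford torus and $\RP^N$
in $\CP^N$ cannot be displaced from themselves or from each other. It is
derived there from a long computation with sheaves on $\mathrm{SU}(N)$. For
Floer-theoretic proofs see \cite{BEP}, \cite{Cho}, \cite{EP}. We prove this
statement too (Theorem \ref{main2}), by a discrete action and the Borsuk--Ulam
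theorem. This second proof uses no sheaves and is independent of the first.

{\bf Remark.} The second proof follows Givental in using homogeneous
generating functions on $\C^{N+1}$ with their antipodal symmetry \cite{Giv1},
and in treating rotation angles as additional variables \cite{Giv2}. The
closest earlier work is that of Borman and Zapolsky \cite{BZ}, who derive the
rigidity of both submanifolds from the quasi-morphism given by Givental's
non-linear Maslov index. We replace the index and its quasi-morphism property
by a bound on the speed of a deformation (Lemma \ref{speed}).

Sec.~\ref{generalities} fixes the notation. The non-displaceability condition
is proved in Sec.~\ref{condition}, and the statement on $\CP^N$ in
Sec.~\ref{cpn}. The facts taken from \cite{KS} are stated in the Appendix.

\section{Generalities}\label{generalities}

\subsection{Unbounded derived category}
Manifolds are smooth, Hausdorff and second countable. For a manifold $M$, let
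$D(M)$ be the unbounded derived category of sheaves of vector spaces over a
fixed field $\gf$. We write $\mS(F)\subset T^*M$ for the microsupport of
$F\in D(M)$, and $\gf_Z$ for the constant sheaf on a closed set $Z$, extended
by zero.

\subsection{Sheaves on $X\times\R$}
\subsubsection{}
Set $Y=X\times\R$, with points $y=(x,t)$. We denote by $T_c$ both the shift
$(x,t)\mapsto(x,t+c)$ and the direct image under it. For $F\in D(Y)$ and
$S\in D(\R)$, let $F*S$ be the direct image with proper supports of
$F\boxtimes S$ under $(y,u)\mapsto T_uy$.

The category $\cD(X)\subset D(Y)$ consists of those $F$ for which the map
$F*\gf_{[0,\infty)}\to F*\gf_{\{0\}}=F$ is an isomorphism. This is the
description by which $\tau_c$ is defined in \cite[Sec.~2.2]{T}. Namely, for
$F\in\cD(X)$ we have $T_cF\cong F*\gf_{[c,\infty)}$, and for $c\geq0$ the
restriction $\gf_{[0,\infty)}\to\gf_{[c,\infty)}$ induces a map
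$$
\tau_c:F\to T_cF,
$$
natural in $F$.

\subsubsection{}
A covector on $Y$ whose $dt$-component $\tau$ is positive can be written
uniquely as $\tau(p+dt)$ with $(x,p)\in T^*X$. For $L\subset T^*X$, an object
$F\in\cD(X)$ belongs to $\cD_L(X)$ if $(x,p)\in L$ for every such covector in
$\mS(F)$. The functors $T_c$ preserve $\cD_L(X)$.

\section{Non-displaceability condition}\label{condition}

\begin{Theorem}\label{main}
Let $X$ be a manifold, let $L_1,L_2\subset T^*X$ be compact, and let
$F_i\in\cD_{L_i}(X)$. Assume that the map
\begin{equation}\label{tau}
R\hom(F_1,F_2)\to R\hom(F_1,T_cF_2)
\end{equation}
induced by $\tau_c$ is non-zero for every $c>0$. Then $L_1$ and $L_2$ are
mutually non-displaceable.
\end{Theorem}

Throughout this section $X$ is realized as a closed submanifold of some
$\R^d$, with the induced metric. The Hamiltonian vector field $\xi_H$ of a
function $H$ on $T^*X$ is given by $\dot x=\partial_pH$, $\dot p=-\partial_xH$.

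\subsection{Chains}
\subsubsection{}
Call a function on $T^*X$ \emph{affine} if it has the form
$$
\ell(x,p)=\langle p,V(x)\rangle+b(x),
$$
where $V$ is a complete vector field and $b$ is a smooth function on $X$. Let
$\gamma^\ell_r$, $r\in\R$, be the flow of $V+b\,\partial_t$ on $Y$. It
commutes with the shifts $T_c$. Its cotangent lift is the Hamiltonian flow of
the function $(\xi+\tau dt)\mapsto\langle\xi,V\rangle+\tau b$. This lift
preserves $\tau$, and on $\{\tau=1\}$ it covers the Hamiltonian flow
$\phi^\ell_r$ of $\ell$. Thus, if $\phi^\ell_r(x,p)=(x',p')$, then
$\gamma^\ell_r(x,t)$ lies over $x'$, and
\begin{equation}\label{lift}
(\gamma_r^\ell)^*(p'+dt)=p+dt,\qquad
\langle p'+dt,\,V+b\,\partial_t\rangle=\ell(x',p').
\end{equation}

\subsubsection{}
\begin{Definition}
A \emph{scheme} consists of affine functions $\ell_1,\dots,\ell_k$ and a
bounded smooth function $g:\R^k\to\R$ with bounded gradient. A \emph{chain} of
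this scheme is a sequence $z_0,\dots,z_k\in T^*X$ such that, for some
$r,q\in\R^k$,
\begin{equation}\label{chain}
z_\nu=\phi^{\ell_\nu}_{r_\nu}(z_{\nu-1}),\qquad
q_\nu=\ell_\nu(z_\nu)\quad(1\leq\nu\leq k),\qquad r=\nabla g(q).
\end{equation}
The chain \emph{joins $L_1$ to $L_2$} if $z_0\in L_1$ and $z_k\in L_2$.
\end{Definition}

The theorem will follow from two propositions. The first involves no sheaves,
and the second involves no Hamiltonian isotopy.

\begin{Proposition}\label{euler}
If $\Phi(L_1)\cap L_2=\emptyset$ for the time-one map $\Phi$ of a Hamiltonian
isotopy, then there is a scheme in which no chain joins $L_1$ to $L_2$.
\end{Proposition}

\begin{Proposition}\label{sheaf}
If there is a scheme with $0\leq g\leq c$ in which no chain joins $L_1$ to
$L_2$, then the map \eqref{tau} is zero.
\end{Proposition}

\subsection{Proof of Proposition \ref{euler}}
\subsubsection{}\label{extension}
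The metric identifies $T^*X$ with $TX$, which is a closed submanifold of
$\R^m$, $m=2d$. The coordinate functions of $\R^m$ restrict to affine
functions $\mu_1,\dots,\mu_m$ on $T^*X$. Indeed, the first $d$ of them are
functions on $X$. The others are $\langle p,V_j(x)\rangle$, where $V_j(x)$ is
the orthogonal projection of the $j$-th basis vector to $T_xX$. The field
$V_j$ is complete because $|V_j|\leq1$ and $X$ is closed.

Let the isotopy $\Phi_s$, $0\leq s\leq 1$, be generated by $H_s$. The
trajectories starting in $L_1$ fill a compact set $B$. Cutting $H$ off away
from $B$, we may assume that it has compact support. Extend $H_s$ to a
compactly supported function $h_s$ on $\R^m$, by composing it with the
projection of a tubular neighborhood and multiplying by a cut-off function
with values in $[0,1]$. On $T^*X$ we then have
\begin{equation}\label{chainrule}
\xi_{H_s}=\sum_{j=1}^m(\partial_jh_s)\,\xi_{\mu_j}.
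\end{equation}

Fix a large integer $n$ and put $k=nm$. Let $\ell_1,\dots,\ell_k$ be the list
$\mu_1,\dots,\mu_m$ repeated $n$ times, and set
$$
g(q)=\frac1n\sum_{i=1}^n h_{i/n}(q^i),\qquad q=(q^1,\dots,q^n)\in(\R^m)^n.
$$

\subsubsection{}
Consider a chain with $z_0\in L_1$ and put $w_i=z_{im}$. The constants below
depend neither on $n$ nor on the chain. By \eqref{chain}, every $r_\nu$ is
$O(1/n)$. Suppose that $w_{i-1}$ is within distance $1$ of $B$. Then the next
$m$ points of the chain are $w_{i-1}+O(1/n)$, hence $q^i=w_{i-1}+O(1/n)$.
By \eqref{chain} and \eqref{chainrule},
$$
w_i=w_{i-1}+\frac1n\sum_{j=1}^m\partial_jh_{i/n}(w_{i-1})\,\xi_{\mu_j}(w_{i-1})
+O(n^{-2})
=w_{i-1}+\frac1n\,\xi_{H_{i/n}}(w_{i-1})+O(n^{-2}).
$$
The points $\Phi_{i/n}(z_0)$ satisfy the same recursion, and the fields
$\xi_{H_s}$ are uniformly Lipschitz. So the errors
$\delta_i=|w_i-\Phi_{i/n}(z_0)|$ satisfy $\delta_0=0$ and
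$$
\delta_i\leq(1+C/n)\,\delta_{i-1}+C/n^2\qquad\text{whenever }\delta_{i-1}\leq1.
$$
For $n$ large, induction gives $\delta_i\leq((1+C/n)^i-1)/n\leq e^C/n$ for all
$i\leq n$. In particular $|z_k-\Phi(z_0)|\leq e^C/n$. The compact sets
$\Phi(L_1)$ and $L_2$ are disjoint, so $z_k\notin L_2$ once $n$ is large
enough. \qed

\subsection{Proof of Proposition \ref{sheaf}}
\subsubsection{The objects $F^f$}
Let $P=\R^k\times\R^k\times\R$, with coordinates $(r,q,u)$. Define a
submersion
$$
a:Y\times P\to Y,\qquad
a(y,r,q,u)=T_u\,\gamma^{\ell_k}_{r_k}\cdots\gamma^{\ell_1}_{r_1}(y).
$$
For a smooth function $f$ on $\R^k$ and for $F\in\cD(X)$, set
$$
Z_f=\{(r,q,u)\mid u+\langle r,q\rangle\geq f(q)\},\qquad
F^f=Ra_!(F\boxtimes\gf_{Z_f})[k].
$$
If $f\leq f'$, then $Z_{f'}$ is a closed subset of $Z_f$, and restriction
gives a map $F^f\to F^{f'}$. As $0\leq g\leq c$, we obtain maps
\begin{equation}\label{sandwich}
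F^0\to F^g\to F^c.
\end{equation}

\begin{Lemma}\label{const}
The composition \eqref{sandwich} is isomorphic to $\tau_c:F\to T_cF$.
\end{Lemma}
\begin{proof}
Let $\pi:P\to\R^k\times\R$ forget $q$. The fiber of $Z_c$ over a point $(r,u)$
with $r\neq0$ is a closed half-space, so its cohomology with compact supports
vanishes. Hence the restriction from $Z_c$ to
$Z_c\cap\{r=0\}=\{0\}\times\R^k\times[c,\infty)$ induces an isomorphism
$$
R\pi_!\gf_{Z_c}[k]\cong\gf_{\{0\}\times[c,\infty)}.
$$
The map $a$ factors through $\Id\times\pi$, and $a(y,0,q,u)=T_uy$. Therefore
$F^c\cong F*\gf_{[c,\infty)}$. The same applies to the constant $0$, and under
these isomorphisms the map $F^0\to F^c$ is induced by
$\gf_{[0,\infty)}\to\gf_{[c,\infty)}$.
\end{proof}

\subsubsection{The Morse argument}
\begin{Lemma}\label{vanish}
Let $F\in\cD_{L_1}(X)$ and $G\in\cD_{L_2}(X)$. If no chain joins $L_1$ to
$L_2$, then $R\hom(F^g,G)=0$.
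\end{Lemma}
\begin{proof}
By adjunction, $R\hom(F^g,G)=R\Gamma(Y\times P;E)[-k]$, where
$$
E=R\ihom(F\boxtimes\gf_{Z_g},\,a^!G).
$$
Define functions on $Y\times P$ by
$$
S=u+\langle r,q\rangle-g(q),\qquad
\rho=(1+|x|^2+t^2+|r|^2+|q|^2)^{1/2},\qquad \psi_\ve=S+\ve\rho,
$$
where $0<\ve\leq1/2$. Note that $|d\rho|\leq1$. The support of $E$ lies in
$\{S\geq0\}$, and on this set $\psi_\ve$ is positive and proper. By the Morse
lemma \ref{ks:morse}, it suffices to find $\ve$ such that
$d\psi_\ve(w)\notin\mS(E)$ for all $w$. We will show that a point
$w=(x,t,r,q,u)$ with $d\psi_\ve(w)\in\mS(E)$ solves \eqref{chain} up to an
error $O(\ve)$.

1) By \ref{ks:half}--\ref{ks:hom}, there are sequences of covectors
$$
\eta_j+\lambda_j\,dS\quad(\eta_j\in\mS(F),\ \lambda_j\geq0)
\qquad\text{and}\qquad a^*\eta'_j\quad(\eta'_j\in\mS(G)),
$$
whose base points tend to $w$, such that in local coordinates
\begin{equation}\label{limit}
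a^*\eta'_j-\eta_j-\lambda_j\,dS\longrightarrow dS+\ve\,d\rho .
\end{equation}
Let $\tau_j,\tau'_j$ be the $dt$-components of $\eta_j,\eta'_j$. The flows
$\gamma^\ell_r$ commute with shifts, so the $du$- and $dt$-components of
$a^*\eta'_j$ both equal $\tau'_j$. These two components of \eqref{limit} read
$$
\tau'_j-\lambda_j\to1,\qquad \tau'_j-\tau_j\to\ve\,\partial_t\rho(w).
$$
Hence $\liminf\tau'_j\geq1$ and $\liminf\tau_j\geq1/2$. For large $j$ we can
therefore write $\eta_j=\tau_j(p_j+dt)$ and $\eta'_j=\tau'_j(p'_j+dt)$ with
$(x_j,p_j)\in L_1$ and $(x'_j,p'_j)\in L_2$. Pass to a subsequence along which
these points converge to $(x,p)\in L_1$ and $(x',p')\in L_2$, and
$1/\tau'_j\to\theta\in[0,1]$. Then $\lambda_j/\tau'_j\to1-\theta$ and
$\tau_j/\tau'_j\to\kappa$, where $|\kappa-1|\leq\ve$. Dividing \eqref{limit}
by $\tau'_j$ and taking the limit, we get an equality of covectors at $w$:
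\begin{equation}\label{critical}
a^*(p'+dt)=\kappa(p+dt)+dS+\theta\ve\,d\rho .
\end{equation}

2) Put $z_k=(x',p')$ and $z_{\nu-1}=\phi^{\ell_\nu}_{-r_\nu}(z_\nu)$ for
$\nu=k,\dots,1$. Since $a(w)$ lies over $x'$, the point $z_0$ has the form
$(x,p_0)$. By \eqref{lift} and the chain rule,
$$
a^*(p'+dt)=(p_0+dt)+du+\sum_\nu\ell_\nu(z_\nu)\,dr_\nu.
$$
On the other hand,
$$
dS=du+\sum_\nu q_\nu\,dr_\nu+\sum_\nu(r_\nu-\partial_\nu g(q))\,dq_\nu.
$$
Comparing the components of \eqref{critical}, we find
\begin{equation}\label{almost}
|p_0-p|\leq\ve(1+|p|),\qquad |q_\nu-\ell_\nu(z_\nu)|\leq\ve,\qquad
|r-\nabla g(q)|\leq\ve.
\end{equation}

3) Suppose that such points $w$ exist for a sequence $\ve\to0$. The points
$(x,p)$ and $z_k$ stay in the compact sets $L_1$ and $L_2$, and $r$ is bounded
because $\nabla g$ is. Pass to a subsequence along which all three converge.
Then every $z_\nu$ converges, and by \eqref{almost} so does $q$. Again by
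\eqref{almost}, the limit is a chain joining $L_1$ to $L_2$, contrary to the
hypothesis.
\end{proof}

\subsubsection{End of the proof}
Let $\varphi:F_1\to F_2[i]$ be any morphism. By naturality,
$\tau_c\circ\varphi=T_c(\varphi)\circ\tau_c$. By Lemma \ref{const} this map
factors as
$$
F_1\to F_1^g\to T_cF_2[i],
$$
and the second arrow is zero by Lemma \ref{vanish}. So \eqref{tau} vanishes on
cohomology. As $\gf$ is a field, it is zero. \qed

\subsection{Proof of Theorem \ref{main}}
Suppose that $\Phi(L_1)\cap L_2=\emptyset$, and take the scheme of Proposition
\ref{euler}. Adding a constant to $g$ does not change the chains, so we may
assume that $0\leq g\leq c$ for some $c>0$. By Proposition \ref{sheaf} the map
\eqref{tau} is zero for this $c$, a contradiction. \qed

\smallskip
{\bf Remark.} For $k=0$ and $g=0$ we have $F^g=F$, and a chain is a single
point. In this case Lemma \ref{vanish} is the separation theorem
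\cite[Theorem 3.2]{T}.

{\bf Remark.} Let $\dim X>0$, and let $H$ have compact support and displace
$L_1$ from $L_2$. The extension $h_s$ in Sec.~\ref{extension} has the same
maximum and minimum as $H_s$. Hence $\sup g-\inf g$ is at most a Riemann sum
for $\|H\|=\int_0^1(\max H_s-\min H_s)\,ds$, and \eqref{tau} vanishes for
every $c>\|H\|$. This is the bound on the displacement energy found in
\cite{AI}.

\section{The Clifford torus and $\RP^N$ in $\CP^N$}\label{cpn}
Let $N\geq1$ and $n=N+1$. The notation of Sec.~\ref{condition} is no longer in
force. Define
$$
\mu:\CP^N\to\R^n,\quad \mu([z])=|z|^{-2}(|z_1|^2,\dots,|z_n|^2),
\qquad o=(1/n,\dots,1/n).
$$
The Clifford torus is $\cT=\mu^{-1}(o)$. The following is
\cite[Theorem 4.1]{T}.

\begin{Theorem}\label{main2}
For every Hamiltonian diffeomorphism $\Phi$ of $\CP^N$:

1) $\Phi(\cT)\cap\cT\neq\emptyset$;

2) $\Phi(\RP^N)\cap\RP^N\neq\emptyset$;

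3) $\Phi(\RP^N)\cap\cT\neq\emptyset$.
\end{Theorem}

We treat the three cases together. Assume, to the contrary, that the
intersection in question is empty.

\subsection{Generating functions}
\subsubsection{}
Write points of $\C^n$ as $z=x+ip$. A $C^1$ function $S(x,x')$ \emph{generates}
a map $z\mapsto z'$ if the graph of the map is given by $p=-\partial_xS$,
$p'=\partial_{x'}S$.

Let $H_s$ be a Hamiltonian for $\Phi$. With a suitable normalization of the
symplectic form, the flow of $|z|^2H_s([z])$ on $\C^n\setminus0$ covers the
flow of $H_s$. It commutes with multiplication by non-zero complex numbers,
and we extend it by $0\mapsto0$. Its differential is homogeneous of degree
$0$. So, by subdividing the time interval, we can write its time-one map as
$\phi_d\cdots\phi_1$, where each $\phi_\nu-\Id$ is $1/2$-Lipschitz. Put
$\psi_\nu=-i\phi_\nu$. The composition $\psi_d\cdots\psi_1$ still covers
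$\Phi$.

If $x'+ip'=\psi_\nu(x+ip)$, then $x'-p$ is a $1/2$-Lipschitz function of
$(x,p)$. Hence $(x,p)\mapsto(x,x')$ is a homeomorphism of $\R^{2n}$, and a
diffeomorphism off the origin. The function
$$
S_\nu(x,x')=\tfrac12(\langle p',x'\rangle-\langle p,x\rangle)
$$
is even, homogeneous of degree $2$ and smooth off the origin, hence $C^1$.
Being symplectic and homogeneous, $\psi_\nu$ preserves the form
$p\,dx-x\,dp$. This gives $dS_\nu=p'dx'-p\,dx$, so $S_\nu$ generates
$\psi_\nu$.

For $\alpha\in(0,\pi)^n$, a direct computation shows that the rotation
$z\mapsto e^{-i\alpha}z=(e^{-i\alpha_j}z_j)_j$ is generated by
$$
R_\alpha(x,x')=\sum_{j=1}^n
\frac{(x_j^2+x_j'^2)\cos\alpha_j-2x_jx'_j}{2\sin\alpha_j},
$$
and that on its graph
\begin{equation}\label{dalpha}
\partial R_\alpha/\partial\alpha_j=-|z_j|^2/2.
\end{equation}

\subsubsection{}
Let $k$ be a large even integer. Let $W$ be the space of sequences
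$w=(x^0,\dots,x^{d+k})$ of vectors in $\R^n$, subject in case 1) to the
condition $x^0=x^{d+k}$. Let $\Theta=\R^n$ in cases 1) and 3), and
$\Theta=\R\,o$ in case 2). For $\alpha\in\Theta\cap(0,\pi)^n$ and $w\in W$,
set
$$
A(\alpha,w)=\sum_{\nu=1}^dS_\nu(x^{\nu-1},x^\nu)
+\sum_{\nu=d+1}^{d+k}R_\alpha(x^{\nu-1},x^\nu).
$$
This function is $C^1$, and it is even and homogeneous of degree $2$ in $w$.
For $v\in\R^n$ write $\sigma(v)=\sum_jv_j$.

\begin{Lemma}\label{speed}
There is a constant $C\geq1$, independent of $k$, with the following property.
If $w\neq0$ is a critical point of $A(\alpha,\cdot)$, then some $v\in\Theta$
satisfies $\sigma(v)=-1$, $|v|\leq C$ and
$\langle v,\partial_\alpha A(\alpha,w)\rangle<0$.
\end{Lemma}
\begin{proof}
A critical point gives vectors $z^\nu=x^\nu+ip^\nu$ with
$z^\nu=\psi_\nu(z^{\nu-1})$ for $\nu\leq d$ and $z^\nu=e^{-i\alpha}z^{\nu-1}$
for $\nu>d$. None of them is zero, since $w\neq0$. Varying the end points, we
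get $z^0=z^{d+k}$ in case 1), and $z^0,z^{d+k}\in\R^n$ in cases 2) and 3).

In case 2) the rotation is scalar, so $[z^{d+k}]=\Phi([z^0])$ lies in
$\Phi(\RP^N)\cap\RP^N$. Thus there are no non-zero critical points, and $C=1$
will do.

In case 1) the point $[z^d]$ belongs to the set
$\{\mu=\mu\circ\Phi^{-1}\}$, and in case 3) it belongs to $\Phi(\RP^N)$. Each
of these sets is compact, independent of $k$, and disjoint from $\cT$ by
assumption. So $m=\mu([z^d])$ satisfies $|m-o|\geq\delta$, where $\delta>0$
does not depend on $k$. By \eqref{dalpha},
$\partial_\alpha A=-\frac k2|z^d|^2\,m$. Take $v=-o+\delta^{-2}(m-o)$. Then
$\sigma(v)=-1$, $|v|\leq1+\delta^{-2}$, and
$$
\langle v,m\rangle=-1/n+\delta^{-2}|m-o|^2\geq1-1/n>0.\qedhere
$$
\end{proof}

\subsection{Deformation}\label{deformation}
Let $\Sigma$ be the unit sphere of $W$.

\begin{Lemma}
On $(\Theta\cap(0,\pi)^n)\times\Sigma$ there is a smooth vector field
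$(v,\xi)$, invariant under $w\mapsto-w$, such that $\sigma(v)=-1$ and
$|v|\leq C$ everywhere, and the derivative of $A$ along $(v,\xi)$ is negative
wherever $A=0$.
\end{Lemma}
\begin{proof}
The conditions are convex. By a partition of unity and averaging over
$w\mapsto\pm w$, it suffices to satisfy them near each point. Where $A\neq0$,
take $(-o,0)$. Suppose that $A(\alpha,w)=0$. If $A(\alpha,\cdot)|_\Sigma$ is
not critical at $w$, take $v=-o$ and let $\xi$ be a field on $\Sigma$ along
which $A$ decreases sufficiently fast at $w$. If it is critical, then by
homogeneity $w$ is critical on $W$ as well; take $\xi=0$ and the constant $v$
of Lemma \ref{speed}. In both cases the strict inequality persists nearby.
\end{proof}

Let $\alpha^0=(\pi/2,\dots,\pi/2)$. Trajectories starting on
$\{\alpha^0\}\times\Sigma$ exist up to time $1/C$, because $\Sigma$ is compact
and $|\alpha-\alpha^0|\leq1<\pi/2$ during this time. A trajectory starting in
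$\{A<0\}$ stays there. At time $1/C$ we have
\begin{equation}\label{drop}
\sigma(\alpha)=n\pi/2-1/C.
\end{equation}

\subsection{Proof of Theorem \ref{main2}}
\subsubsection{}
For $w\in W$ put $w'=(x^0,\dots,x^d,x^{d+k})\in\R^D$, where $D=n(d+2)$ does
not depend on $k$. Expand the remaining variables in the orthonormal sine
basis:
$$
x^{d+\nu}_j=\sqrt{2/k}\,\sum_{l=1}^{k-1}y_{jl}\sin(\pi l\nu/k),\qquad
1\leq\nu\leq k-1.
$$
This basis diagonalizes the form $\sum_{\nu=1}^{k-2}x_j^{d+\nu}x_j^{d+\nu+1}$,
with eigenvalues $\cos(\pi l/k)$. Therefore,
\begin{equation}\label{diag}
A(\alpha,w)=\sum_{j,l}\frac{\cos\alpha_j-\cos(\pi l/k)}{\sin\alpha_j}\,y_{jl}^2
\qquad\text{if }w'=0.
\end{equation}
The coefficient of $y_{jl}^2$ is negative exactly when $l<k\alpha_j/\pi$.

\subsubsection{}
Let $V\subset W$ be defined by $w'=0$ and $y_{jl}=0$ for $l\geq k/2$. Then
$\dim V=nk/2-n$, and $A(\alpha^0,\cdot)<0$ on $V\cap\Sigma$. Apply the flow of
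Sec.~\ref{deformation} for time $1/C$ to $\{\alpha^0\}\times(V\cap\Sigma)$. We
obtain an even map $\alpha(b)$ and an odd map $w(b)$, both continuous in
$b\in V\cap\Sigma$, which satisfy \eqref{drop} and $A(\alpha(b),w(b))<0$. Set
$$
\tilde y_{jl}(b)=\max\bigl(0,\ k\alpha_j(b)/\pi-l\bigr)\cdot y_{jl}(w(b)).
$$
The vector $\tilde y(b)$ is continuous and odd in $b$. By \eqref{drop}, it has
at most
$$
M=\lfloor nk/2-k/(\pi C)\rfloor
$$
non-zero entries. Let $\Lambda:\R^{n(k-1)}\to\R^M$ be a Vandermonde matrix with
distinct nodes. Any set of at most $M$ of its columns is linearly independent,
so $\Lambda\tilde y(b)=0$ implies $\tilde y(b)=0$.

Now choose $k>\pi C(D+n)$. Then $\dim V>D+M$, and by the Borsuk--Ulam theorem
the odd map
$$
V\cap\Sigma\to\R^{D+M},\qquad b\mapsto\bigl(w(b)',\,\Lambda\tilde y(b)\bigr)
$$
has a zero. At this zero $w'=0$, and $y_{jl}=0$ whenever $l<k\alpha_j/\pi$. By
\eqref{diag}, $A(\alpha(b),w(b))\geq0$, which is a contradiction. \qed

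\section{Appendix: results from \cite{KS} on microsupport}\label{appendix}
The following statements are proved in \cite{KS} for bounded complexes. As in
\cite{T}, we use them for unbounded complexes. The non-characteristic
deformation lemma, on which they rest, is established in that generality in
\cite{RS}; see also \cite[Part 1]{Gui}. Below, $M$ and $M'$ are manifolds.

\subsection{}\label{ks:half}
(\cite{KS}, Proposition 5.3.3.) If $S$ is a smooth function on $M$ without
critical points, then
$\mS(\gf_{\{S\geq0\}})\subset\{\lambda\,dS(w)\mid w\in M,\ \lambda\geq0\}$.

\subsection{}
(\cite{KS}, Proposition 5.4.1.) For $F\in D(M)$ and $G\in D(M')$ one has
$\mS(F\boxtimes G)\subset\mS(F)\times\mS(G)$.

\subsection{}
(\cite{KS}, Proposition 5.4.13.) If $a:M\to M'$ is a submersion and
$G\in D(M')$, then every covector in $\mS(a^!G)$ has the form $a^*\eta$ with
$\eta\in\mS(G)$.

\subsection{}\label{ks:hom}
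(\cite{KS}, Corollary 6.4.5 and Remark 6.2.8.) For $F,G\in D(M)$ one has
$$
\mS(R\ihom(F,G))\subset\mS(G)\mathbin{\widehat+}(-\mS(F)).
$$
We need only the following consequence. If $(w,\zeta)\in\mS(R\ihom(F,G))$,
then there are sequences $(w_j,\alpha_j)\in\mS(F)$ and
$(w'_j,\beta_j)\in\mS(G)$ such that $w_j\to w$, $w'_j\to w$, and
$\beta_j-\alpha_j\to\zeta$ in local coordinates.

\subsection{}\label{ks:morse}
(Microlocal Morse lemma; \cite{KS}, Corollary 5.4.19.) Let $E\in D(M)$. Let
$\psi$ be a smooth function which is proper and positive on the support of
$E$, and suppose that $d\psi(w)\notin\mS(E)$ for all $w\in M$. Then
$R\Gamma(\{\psi<b\};E)\cong R\Gamma(\{\psi<0\};E)=0$ for every $b>0$. Taking
the homotopy limit over $b=1,2,\dots$ gives $R\Gamma(M;E)=0$.

\begin{thebibliography}{99}
\bibitem{AI} T. Asano, Y. Ike, Persistence-like distance on Tamarkin's
category and symplectic displacement energy, J. Symplectic Geom. {\bf 18}
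(2020), 613--649.
\bibitem{BEP} P. Biran, M. Entov, L. Polterovich, Calabi quasimorphisms for
the symplectic ball, Commun. Contemp. Math. {\bf 6} (2004), 793--802.
\bibitem{BZ} M. S. Borman, F. Zapolsky, Quasimorphisms on contactomorphism
groups and contact rigidity, Geom. Topol. {\bf 19} (2015), 365--411.
\bibitem{Br} M. Brunella, On a theorem of Sikorav, Enseign. Math. {\bf 37}
(1991), 83--87.
\bibitem{Ch} M. Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees''
pour les syst\`emes hamiltoniens, C. R. Acad. Sci. Paris S\'er. I {\bf 298}
(1984), 293--296.
\bibitem{Cho} C.-H. Cho, Holomorphic discs, spin structures, and Floer
cohomology of the Clifford torus, Int. Math. Res. Not. (2004), no.~35,
1803--1843.
\bibitem{EP} M. Entov, L. Polterovich, Rigid subsets of symplectic manifolds,
Compos. Math. {\bf 145} (2009), 773--826.
\bibitem{Giv1} A. Givental, Nonlinear generalization of the Maslov index,
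Adv. Soviet Math. {\bf 1} (1990), 71--103.
\bibitem{Giv2} A. Givental, A symplectic fixed point theorem for toric
manifolds, in: The Floer Memorial Volume, Progr. Math. {\bf 133},
Birkh\"auser, 1995, 445--481.
\bibitem{Gui} S. Guillermou, Sheaves and symplectic geometry of cotangent
bundles, Ast\'erisque {\bf 440} (2023).
\bibitem{GKS} S. Guillermou, M. Kashiwara, P. Schapira, Sheaf quantization of
Hamiltonian isotopies and applications to nondisplaceability problems, Duke
Math. J. {\bf 161} (2012), 201--245.
\bibitem{GS} S. Guillermou, P. Schapira, Microlocal theory of sheaves and
Tamarkin's non displaceability theorem, in: Homological Mirror Symmetry and
Tropical Geometry, Springer, 2014, 43--85; arXiv:1106.1576.
\bibitem{Ike} Y. Ike, Compact exact Lagrangian intersections in cotangent
bundles via sheaf quantization, arXiv:1701.02057.
\bibitem{KS} M. Kashiwara, P. Schapira, Sheaves on Manifolds, Grundlehren
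Math. Wiss. {\bf 292}, Springer, 1990.
\bibitem{LS} F. Laudenbach, J.-C. Sikorav, Persistance d'intersection avec la
section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent,
Invent. Math. {\bf 82} (1985), 349--357.
\bibitem{RS} M. Robalo, P. Schapira, A lemma for microlocal sheaf theory in
the $\infty$-categorical setting, Publ. Res. Inst. Math. Sci. {\bf 54} (2018),
379--391.
\bibitem{T} D. Tamarkin, Microlocal condition for non-displaceability,
arXiv:0809.1584.
\end{thebibliography}
\end{document}
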